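# Extensional Processes, Nets, and the Additive Units

Claude

*Autonomous unpublished manuscript*

## Abstract

Pastro's thesis asserts that protocols and extensional processes over a polycategory form its free completion under finite sums and products. We give a short proof of a corrected statement. The proof rests on two facts: an extensional process is determined by its atomic entailments, and these compose as relations.

A correction is unavoidable, because the assertion as printed is false for empty sums and products. We prove it for unit-free protocols with the original processes, and for all protocols when processes are taken up to a rewiring relation. An example with three channels shows that no change to the closure conditions on processes could replace the rewiring.

## 0 Introduction

Girard's linear logic [Gir87] has long been read as a logic of communication. Abramsky and Jagadeesan [AJ94] gave a test for such readings: a model is fully complete when each of its maps denotes a proof. It is also faithful when that proof is unique up to conversion.

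For the additive connectives, a full and faithful model amounts to a description of free sums and products. Cockett and Seely [CS01], following Joyal [Joy95], treated sequents with one formula on each side. Pastro [Pas04] allowed arbitrary sequents. He read formulas as protocols and proofs as *extensional processes*, which are sets of entailments subject to seven rules. His main theorem [Pas04, §5.3.3] says that these form the free polycategory with finite sums and products over any polycategory $\mathbf A$.

His proof passes through confluence modulo equations, a decision procedure, a Whitman theorem, and a verification of the seven rules for composites. None of these is needed below. We discard all but the atomic entailments of a process and call what remains a *net*. The polycategory laws for nets are those of relations, and the universal property takes one commutation argument. A further induction shows that the discarded entailments can be recovered.

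**Theorem 0.1.** *Let $\mathbf A$ be any polycategory.*

1. *Unit-free protocols and extensional processes form the free polycategory on $\mathbf A$ with non-empty finite sums and products.*
2. *Arbitrary protocols and extensional processes up to rewiring, as defined in Section 4.2, form the free polycategory on $\mathbf A$ with all finite sums and products. On unit-free types the processes are those of (1), and rewiring identifies none of them.*
3. *For every sequent, denotation is a bijection from derivations modulo conversion to the maps in (2). Every map denotes a cut-free derivation.*

This differs from the printed theorem, which is false. The free polycategory has exactly one map $0\times0\to1+1$, but the thesis has several processes of that type (Example 4.1).

Two smaller adjustments are needed even without units. Determinism must also apply to atomic conclusions. The printed formula for composition need not give a process, so we take the unique process containing it (Section 3.3).

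**Earlier work.** Our nets are the additive case of the linking sets of Hughes and van Glabbeek [HG05], with links labelled by maps of $\mathbf A$. Hughes [Hug02] described free non-empty sums and products on a category in this way, with relational composition. Van Glabbeek and Hughes [GH16] proved that linking sets identify exactly those unit-free multiplicative-additive proofs which differ by rule commutations. The argument of Section 2 is a form of the familiar permutation argument for such proofs and for decision trees; see [Bag17] for the connection. Recovering a concurrent strategy from its positions is a theme of asynchronous games [MM07].

Cockett and Santocanale [CS09] observed that the decision procedure of [CS01] fails in the presence of units, and Example 4.1 uses a collapse of the kind they describe. Rewiring goes back to [BCST96] for the multiplicative units. For the additive units and two channels it is due to Heijltjes [Hei11], who also obtains canonical forms by saturation. Our relation extends his rewiring to many channels. No result from these papers, or from [Pas04], is assumed.

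**Outline of this paper.** Section 1 reduces the conversion rules to three equations. Section 2 shows that nets are free. Section 3 identifies nets with extensional processes. Section 4 treats the units.

**Contributions of this paper.** The main contributions are the short route to Theorem 0.1 and the identification in Section 3. We also know of no earlier record of the failure of the printed theorem, or of the obstruction in Proposition 4.6.

## 1 Categorical Preliminaries

### 1.1 Poly-sums and poly-products

Polycategories are symmetric and have named channels. A **type** $S=(\Gamma\to\Delta)$ assigns objects to finitely many domain and codomain channels, and $\mathbf C(S)$ is the set of maps of that type. We write $h;_\gamma k$, or $h;k$, for the cut on $\gamma$. Besides the identity laws, the axioms are associativity and interchange, which together say that two cuts may be performed in either order. All our constructions commute with renaming channels.

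A **sum** is an object $\sum_iX_i$ with injections $b_i:X_i\to\sum_iX_i$ such that $h\mapsto(b_i;h)_i$ is a bijection

$$\mathbf C\Big(\Gamma,\sum_iX_i\to\Delta\Big)\longrightarrow\prod_i\mathbf C(\Gamma,X_i\to\Delta)$$

for all $\Gamma$ and $\Delta$. **Products** are dual. Sums and products are chosen. A polycategory with sums and products is **free** on $\mathbf A$ if every morphism from $\mathbf A$ to another such polycategory extends uniquely to a morphism preserving the chosen structure.

### 1.2 Formulas as protocols

Fix a polycategory $\mathbf B$. A **protocol** over $\mathbf B$ is either an object of $\mathbf B$, called an **atom**, or a formal sum or product of a *non-empty* finite family of protocols. It is therefore a finite tree. The units will enter in Section 4, through a choice of $\mathbf B$.

Let $S$ be a type whose channels carry protocols. It is **atomic** if they are all atoms. An **event** of $S$ is an edge of one of its trees. The event is an **input** if it descends from a sum in the domain or a product in the codomain, and an **output** otherwise. Inductions on types are on the number of events.

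A **behaviour** $p$ is a set of events forming, on each channel, a possibly empty path from the root. The subprotocols at the ends of these paths form a type $S/p$, the **frontier** of $p$. We call $p$ **complete** if $S/p$ is atomic. An event $e\notin p$ is **enabled** at $p$ if $p\cup\{e\}$ is a behaviour, which we then write $p+e$. We abbreviate $S/\{e\}$ to $S/e$.

A **step** of $S$ is a non-empty set of events enabled at $\emptyset$, consisting either of a single output or of all the enabled inputs on one channel.

### 1.3 The conversion rules

Interpret protocols in a polycategory $\mathbf C$ with non-empty finite sums and products. A step $E$ of $S$ and maps $h_e\in\mathbf C(S/e)$, for $e\in E$, determine a map

$$E\langle h_e\rangle\in\mathbf C(S).$$

For an input step this is the cotuple or tuple. For an output step it is the cut with an injection or projection.

**Lemma 1.1.** *The following equations hold in $\mathbf C$.*

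- **(C1)** $D\langle E\langle h_{de}\rangle_e\rangle_d=E\langle D\langle h_{de}\rangle_d\rangle_e$, *when $D$ and $E$ lie on different channels.*
- **(C2)** $E\langle h_e\rangle;_\gamma k=E\langle h_e;_\gamma k\rangle$ *and* $h;_\gamma E\langle k_e\rangle=E\langle h;_\gamma k_e\rangle$, *when $E$ does not lie on $\gamma$.*
- **(C3)** $D\langle h_d\rangle;_\gamma E\langle k_e\rangle=h_c;_\gamma k_c$, *when both steps lie on $\gamma$. In this case one of them is an output step $\{c\}$, and the other is an input step containing $c$.*

*Proof.* For an output step, (C2) is associativity or interchange. For an input step, its two sides agree after cutting with each injection or projection, so they are equal.

If either step in (C1) is an output, then (C1) is an instance of (C2). If both are inputs, cutting with the injections or projections for $d$ and $e$ turns each side into $h_{de}$.

Finally, (C3) follows from associativity and the defining property of the cotuple or tuple. ∎

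These are the conversions (3)–(22) of [Pas04, §3.3.2] for non-empty index sets.

## 2 The Polycategory of Nets

### 2.1 Nets

An **atomic entailment** $x\vdash f$ of type $S$ consists of a complete behaviour $x$ and a map $f\in\mathbf B(S/x)$. We say that it *contains* an event or behaviour when $x$ does.

For a set $L$ of atomic entailments, the **residual** $L/p$, of type $S/p$, is obtained by keeping the members containing $p$ and deleting $p$ from them. For a step $E$ and sets $L_e$ of type $S/e$, put

$$E\langle L_e\rangle=\bigcup_{e\in E}e*L_e,$$

where $e*L_e$ adds $e$ to every member of $L_e$.

A step $E$ **covers** $L$ if every member of $L$ contains an event of $E$. This is equivalent to $L=E\langle L/e\rangle$. An input step covers every set. A step that covers $L$ still covers its residuals by events on other channels.

**Nets** are defined inductively. A net of atomic type is a singleton $\{\vdash f\}$. A net of any other type is a set $E\langle L_e\rangle$, where $E$ is a step and the $L_e$ are nets. A net is just a set and does not remember how it was built. Every net is non-empty, and every net of non-atomic type has a covering step.

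This section establishes the following.

**Theorem 2.1.** *Protocols and nets form the free polycategory $\mathrm{Net}(\mathbf B)$ on $\mathbf B$ with non-empty finite sums and products.*

The key fact is that a net can be built from any step that covers it.

**Lemma 2.2.** *Distinct steps covering a net $L$ lie on different channels. If $E$ covers $L$, then $L/e$ is a net for each $e\in E$.*

*Proof.* Distinct steps on one channel are distinct outputs from its root, and no behaviour contains both. Since $L\neq\emptyset$, the first claim follows.

For the second, use induction on the type. Let $L$ be built with the step $D$, so that each $L/d$ is a net. If $D=E$ we are done. Otherwise $E$ lies on another channel and covers each $L/d$. By induction each $L/d/e$ is a net, and hence so is $L/e=D\langle L/d/e\rangle_d$. ∎

### 2.2 Composition, sums and products

Suppose two types can be cut on $\gamma$. If their behaviours $p$ and $q$ follow the same path on $\gamma$, let $p;q$ be $p\cup q$ with the events on $\gamma$ removed. Define

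$$L;_\gamma M=\{\,x;y\vdash f;_\gamma g\ \mid\ (x\vdash f)\in L,\ (y\vdash g)\in M,\ x\text{ and }y\text{ agree on }\gamma\,\}.$$

Equations (C2) and (C3) for these operations on sets are immediate from the definitions.

For nets $L$ and $M$, at least one of the following holds:

- **(a)** both types are atomic;
- **(b)** a step off $\gamma$ covers $L$ or $M$;
- **(c)** each of $L$ and $M$ is covered by a step on $\gamma$.

Indeed, if (a) and (b) fail, one net is covered by a step on $\gamma$. The protocol on $\gamma$ is then compound, so the other net also has a covering step, which must lie on $\gamma$.

In case (a), $L;M$ is a singleton. In cases (b) and (c), Lemma 2.2 and (C2) or (C3) express $L;M$ through composites of nets of smaller types. By induction, $L;M$ is a net.

The identity $1_X$ has one member for each leaf $A$ of $X$. That member follows the path to $A$ on both channels and has conclusion $1_A$. For compound $X$,

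$$1_X=E\big\langle\{e'\}\langle1_{X/e}\rangle\big\rangle_{e\in E},\tag{1}$$

where $E$ is the input step and $e'$ is the copy of $e$ on the other channel. Thus $1_X$ is a net.

The identity laws follow member by member from those of $\mathbf B$. So do associativity and interchange: either order of performing two cuts composes all triples of members that agree on the two cut channels. Hence $\mathrm{Net}(\mathbf B)$ is a polycategory, containing $\mathbf B$ through $f\mapsto\{\vdash f\}$.

Let $e_i$ be the $i$th root event of $\sum_iX_i$, and put $b_i=e_i*1_{X_i}$, with $e_i$ on the codomain channel. Whenever the types match,

$$b_i;L=L/e_i\qquad\text{and}\qquad M;b_i=e_i*M.$$

By Lemma 2.2, $L\mapsto(L/e_i)_i$ is a bijection onto families of nets, with inverse $E\langle-\rangle$. So formal sums are sums, and dually for products. The operations $E\langle-\rangle$ on nets are therefore those of Section 1.3.

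### 2.3 Nets are free

Let $\Phi:\mathbf B\to\mathbf C$ be a morphism, where $\mathbf C$ has non-empty finite sums and products. A structure-preserving extension is determined on protocols. On nets it must satisfy

$$[\![\{\vdash f\}]\!]=\Phi f,\qquad[\![L]\!]=E\big\langle[\![L/e]\!]\big\rangle\quad\text{for every step }E\text{ covering }L.\tag{2}$$

This proves uniqueness.

For existence, define $[\![L]\!]$ by (2), by induction on the type. If distinct steps $D$ and $E$ cover $L$, they lie on different channels. The induction hypothesis and (C1) give

$$D\big\langle[\![L/d]\!]\big\rangle=D\big\langle E\langle[\![L/d/e]\!]\rangle\big\rangle=E\big\langle D\langle[\![L/e/d]\!]\rangle\big\rangle=E\big\langle[\![L/e]\!]\big\rangle.$$

So the choice of step does not matter.

Next, $[\![L;M]\!]=[\![L]\!];[\![M]\!]$ by induction on the two types. In case (a) this holds because $\Phi$ preserves cuts. In case (b), apply (C2) both to nets and in $\mathbf C$. In case (c), do the same with (C3).

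By (1) and induction, $[\![1_X]\!]$ for compound $X$ is the cotuple of the injections or the tuple of the projections, and so is the identity. Equation (2) then shows that injections and projections are preserved. This proves Theorem 2.1. ∎

## 3 Process Semantics

### 3.1 Extensional processes

An **entailment** is either an atomic entailment or a pair $p\vdash e$, where $e$ is an output enabled at $p$. The behaviour on the left is its **antecedent**.

Given a set $Q$ of entailments, a behaviour $p$ is **justified** if for each output $e\in p$ there is $(u\vdash e)\in Q$ with $u+e\subseteq p$. A behaviour is **saturated** if no input is enabled at it.

**Definition 3.1.** A set $Q$ of entailments is an **extensional process** if it satisfies the following rules. Each displayed entailment is understood to belong to $Q$. In EP-4 to EP-7, the events $d$ and $e$ lie on different channels.

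- **EP-1.** Every antecedent in $Q$ is justified.
- **EP-2.** If $p\vdash d$ and $q\vdash e$, where $d,e$ descend from the same node and $p\cup q$ is a behaviour, then $d=e$. If $x\vdash f$ and $x\vdash g$ are atomic, then $f=g$.
- **EP-3.** Every saturated justified behaviour is an antecedent in $Q$.
- **EP-4.** If $p\vdash d$ and $q\vdash e$, where $p\subseteq q$ and $d$ is enabled at $q$, then $q+d\vdash e$.
- **EP-5.** If $p\vdash e$ and $d$ is an input enabled at $p$, then $p+d\vdash e$.
- **EP-6.** If $p+d\vdash e$ and $d$ is an output, then $p\vdash e$.
- **EP-7.** If $p$ is justified, $D$ is an input step of $S/p$, and $p+d\vdash e$ for all $d\in D$, then $p\vdash e$.

This is the definition of [Pas04, §5.1.3] for unit-free protocols. For these, every state has the flow role, every event is legal, and a "preantecedent" is a justified behaviour.

The printed EP-3 asks for an antecedent between a preantecedent $p$ and any saturated extension $q$ of it by inputs. Taking $p=q$ gives our version, and ours supplies $q$ as the required antecedent. The atomic clause of EP-2 is implicit in the thesis: without it, the inclusion of the base polycategory would not be full, as it is stated to be.

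Write $\mathrm{at}(Q)$ for the set of atomic entailments in $Q$.

**Theorem 3.2.** *For each type, $Q\mapsto\mathrm{at}(Q)$ is a bijection from extensional processes to nets.*

**Lemma 3.3.** *Let $Q$ be an extensional process, let $L=\mathrm{at}(Q)$, and let $p$ be justified. Then $L/p$ is a net. For an output $e$ enabled at $p$, we have $(p\vdash e)\in Q$ if and only if $\{e\}$ covers $L/p$.*

*Proof.* Suppose $(p\vdash e)\in Q$, and let $(x\vdash f)\in L$ contain $p$. Being complete, $x$ contains an event $d$ descending from the same node as $e$. By EP-1 there is $(u\vdash d)\in Q$ with $u\subseteq x$, and EP-2 gives $d=e$. So $\{e\}$ covers $L/p$.

We prove the rest by induction on $S/p$. If $p$ is complete, then $L/p$ is a singleton by EP-3 and EP-2.

Otherwise, let $D$ be an input step of $S/p$ if there is one. If there is none, EP-3 gives $(p\vdash d)\in Q$, and we put $D=\{d\}$. In both cases $D$ covers $L/p$ and each $p+d$ is justified. By induction, $L/p=D\langle L/(p+d)\rangle$ is a net.

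Now suppose $\{e\}$ covers $L/p$. If $D=\{e\}$, then $(p\vdash e)\in Q$ by the choice of $D$. Otherwise the two steps lie on different channels, and induction gives $(p+d\vdash e)\in Q$ for all $d\in D$. Apply EP-6 or EP-7. ∎

### 3.2 From nets to extensional processes

For a net $L$, define $L^\sharp$ to have atomic entailments $L$, and put

$$(p\vdash e)\in L^\sharp\iff p\text{ is justified in }L^\sharp\text{ and }\{e\}\text{ covers }L/p.$$

This is a definition by recursion on $|p|$, since the justification of $p$ involves only smaller antecedents.

By EP-1 and Lemma 3.3, every extensional process $Q$ satisfies this recursion with the net $L=\mathrm{at}(Q)$. Hence $Q=\mathrm{at}(Q)^\sharp$. It remains to show that every $L^\sharp$ is an extensional process.

Call $p$ **reachable** for $L$ if its events can be listed as $e_1,\dots,e_n$ so that each $e_k$ belongs to a step covering $L/\{e_1,\dots,e_{k-1}\}$. By Lemma 2.2, $L/p$ is then a net. The antecedent of each member of $L$ is reachable, as one sees by following a construction of $L$.

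**Lemma 3.4.** *A behaviour is justified in $L^\sharp$ if and only if it is reachable for $L$.*

*Proof.* Reachable behaviours are justified, by induction along the list.

Conversely, let $p$ be justified, let $r\subseteq p$ be maximal among reachable behaviours, and suppose $r\ne p$. Choose a minimal justified $v\subseteq p$ not contained in $r$. Some $e\in v\setminus r$ is enabled at $r$.

If $e$ is an input, it belongs to a step covering $L/r$. If it is an output, there is $(u\vdash e)\in L^\sharp$ with $u+e\subseteq v$. Then $u$ is justified, so $u\subseteq r$ by minimality, and therefore $\{e\}$ covers $L/r$. In either case $r+e$ is reachable, a contradiction. ∎

**Lemma 3.5.** *For each net $L$, the set $L^\sharp$ is an extensional process.*

*Proof.* By Lemma 3.4, $L/p$ is a net whenever $p$ is justified.

*EP-1.* This holds by definition for output entailments, and by reachability for atomic ones.

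*EP-2.* The behaviour $p\cup q$ is justified, so some member of $L$ contains it. That member contains both $d$ and $e$, whence $d=e$. For the atomic clause, $L/x$ is a singleton.

*EP-3.* If $p$ is saturated and justified, the net $L/p$ either has atomic type or is covered by an output step.

*EP-4 and EP-5.* The enlarged antecedent is justified, and covering passes to residuals.

*EP-7.* Every member of $L$ containing $p$ contains some $p+d$, and hence contains $e$.

*EP-6.* We use induction on $|p|$. A justification of $d$ in $p+d$ shows that $\{d\}$ covers $L/p$. Hence so does $\{e\}$.

It remains to see that $p$ is justified. For an output $c\in p$, take $(v\vdash c)\in L^\sharp$ with $v+c\subseteq p+d$. If $d\notin v$, this justifies $c$ in $p$. Otherwise, since $d$ is last on its channel in $p+d$, we have $v=v'+d$ and $c$ lies on another channel. As $|v'|<|p|$, induction gives $(v'\vdash c)\in L^\sharp$, which justifies $c$ in $p$. ∎

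Theorem 3.2 follows.

### 3.3 Composition of extensional processes

In [Pas04, §5.3.1], the composite of $L^\sharp$ and $M^\sharp$ is defined to consist of $L;M$ together with the entailments $p;q\vdash e$ such that:

- $p$ and $q$ are justified and agree on $\gamma$;
- $e$ lies off $\gamma$;
- $(p\vdash e)\in L^\sharp$ or $(q\vdash e)\in M^\sharp$.

This set can violate EP-7. Compose the inclusion $A+A\to A+A+A$ of the first two summands with the map to $A+A$ that sends the three summands to positions $1,1,2$. The resulting set outputs $1$ after either input, but has no entailment with empty antecedent. The formula nevertheless determines the composite.

**Proposition 3.6.** *The only extensional process containing the set just described is $(L;M)^\sharp$.*

*Proof.* Let $p$ and $q$ be reachable and agree on $\gamma$. We claim that $p;q$ is reachable for $L;M$ and that

$$(L;M)/(p;q)=(L/p);(M/q).$$

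Use induction on $|p|+|q|$, the empty case being clear. If either list begins with an event off $\gamma$, remove that event using (C2). Otherwise both lists begin with the same event on $\gamma$, which we remove using (C3). This proves the claim.

An output off $\gamma$ that covers $L/p$ or $M/q$ covers their composite. By Lemma 3.4, $(L;M)^\sharp$ therefore contains the given set.

For uniqueness, note that no net is properly contained in another of the same type. Indeed, a step covering the larger also covers the smaller, so this follows by induction from Lemma 2.2. Any process containing $L;M$ thus has exactly these atomic entailments, and Theorem 3.2 applies. ∎

The thesis translates a cut-free derivation $t$ into a **proto-process** $P(t)$. This records each output and each atomic map of $t$ together with the events preceding it. If $L$ is the net built by the rules of $t$, then $L\subseteq P(t)\subseteq L^\sharp$. By the same uniqueness argument, $L^\sharp$ is the only extensional process containing $P(t)$. So our denotation of $t$ agrees with that of the thesis.

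Theorems 2.1 and 3.2 and Proposition 3.6, with $\mathbf B=\mathbf A$, prove Theorem 0.1(1).

## 4 The Additive Units

Write $0$ and $1$ for the empty sum and the empty product. A channel is **trivial** if it carries $0$ in the domain or $1$ in the codomain. A type is **trivial** if it has a trivial channel. The universal properties of the units say precisely that each trivial type has exactly one map.

### 4.1 The printed statement

In [Pas04, §5.1], a behaviour with trivial frontier cannot be an antecedent. An output leading to such a frontier can still be a conclusion.

**Example 4.1 (Too many processes).** Consider the type $\alpha:0\times0\to\beta:1+1$. Under the conventions of the thesis, both roots have the flow role and all four events are legal outputs. Each leads to a trivial frontier, so the only possible antecedent is $\emptyset$. Each of the four sets $\{\emptyset\vdash e\}$ is then an extensional process.

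In a polycategory with finite sums and products, let $\pi_i$ be the projections and let $z:0\to1$ be the unique map. The composite $\pi_i;z;b_j$ is independent of $i$, because $1$ is terminal. It is independent of $j$, because $0$ is initial. These composites are the four nets of this type, so by Theorem 4.2 below the free polycategory has no other map.

The discrepancy does not depend on how EP-4 to EP-7 are read at a trivial frontier. By EP-3, any process of this type contains some $\emptyset\vdash e$. Exchanging the two events on that channel gives another process, which is different by EP-2. So the number of processes cannot be one.

### 4.2 Rewiring

Form a polycategory $\mathbf A'$ by adding the objects $0$ and $1$ to $\mathbf A$, with

$$\mathbf A'(S)=\begin{cases}\mathbf A(S)&\text{if }S\text{ contains no unit},\\ \{\star\}&\text{if }S\text{ is trivial},\\ \emptyset&\text{otherwise}.\end{cases}$$

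We need one observation.

> **(†)** Cutting a trivial type with the type of a map of $\mathbf A'$ gives a trivial type.

This is clear unless the trivial channel is the cut channel. In that case the map has a unit on a channel that is not trivial for it, so it has a trivial channel elsewhere.

We may therefore define every composite involving $\star$ to be $\star$. Each instance of a polycategory law either lies in $\mathbf A$ or reads $\star=\star$.

Protocols over $\mathbf A'$ are exactly the protocols over $\mathbf A$ with empty sums and products allowed. From now on, nets and extensional processes are those of Sections 2 and 3 with $\mathbf B=\mathbf A'$. Thus the units are treated as atoms, and every event is allowed.

For nets of the same type $S$, write $L\asymp M$ if $L=M$ or there is a behaviour $p$ such that:

- $p$ is reachable for both nets;
- $S/p$ is trivial;
- $L$ and $M$ have the same members not containing $p$.

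We call $p$ a **witness**. **Rewiring**, written $\approx$, is the equivalence relation generated by $\asymp$. By Theorem 3.2 it is also a relation on extensional processes. It allows a process to be changed after a justified behaviour has made some channel trivial. On unit-free types it is equality.

**Theorem 4.2.** *The quotient $\mathrm{Net}(\mathbf A')/{\approx}$ is the free polycategory on $\mathbf A$ with finite sums and products.*

**Lemma 4.3.**

1. *If $L_e\approx M_e$ for all $e\in E$, then $E\langle L_e\rangle\approx E\langle M_e\rangle$.*
2. *If $L\asymp M$ and $E$ covers both, then $L/e\asymp M/e$ for each $e\in E$.*
3. *If $L\asymp M$, $L\ne M$, and their type is not trivial, then some step covers both.*

*Proof.* (1) Change one component at a time. A witness $p$ in the component $e$ gives the witness $\{e\}\cup p$.

(2) We may suppose there is a witness $p$. If $p$ begins with an event other than $e$ on the channel of $e$, then $L/e=M/e$. Otherwise $p\setminus\{e\}$ is a witness. Its frontier is still trivial. It is reachable by the same lists, with $e$ deleted if present, because covering passes to residuals.

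(3) A witness $p$ is non-empty. The first event in its list for $L$ belongs to a step covering $L$. This step also covers $M$, since each member of $M$ belongs to $L$ or contains $p$. ∎

**Lemma 4.4.** *Cut preserves rewiring.*

*Proof.* Let $L\asymp M$ with $L\neq M$. We show that $L;_\gamma N\approx M;_\gamma N$ by induction on the two types. Cuts on the other side are symmetric. We may assume the composite type is not trivial, since otherwise $\emptyset$ is a witness.

If a step off $\gamma$ covers $N$, or covers both $L$ and $M$, the result follows from (C2), Lemma 4.3 and induction. Suppose there is no such step.

The type of $L$ is then not trivial. If it were, its trivial channel would be $\gamma$, so no step would lie on $\gamma$. Then $N$ would have atomic type, contrary to (†).

By Lemma 4.3(3), some step covers both $L$ and $M$, and it must lie on $\gamma$. The protocol on $\gamma$ is thus compound, so $N$ is also covered by a step on $\gamma$. Now (C3), Lemma 4.3(2) and induction give

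$$L;N=(L/c);(N/c)\approx(M/c);(N/c)=M;N.\qquad∎$$

*Proof of Theorem 4.2.* By Lemma 4.4 the quotient is a polycategory. By Lemma 4.3(1) and (2), the bijections defining non-empty sums and products descend to it.

Every trivial type has a net: take steps until the type is atomic, and then use $\star$. Any two such nets are related by the witness $\emptyset$. Hence $0$ and $1$ are the empty sum and product in the quotient.

Let $\Phi:\mathbf A\to\mathbf C$ be a morphism, where $\mathbf C$ has finite sums and products. It extends uniquely to a morphism on $\mathbf A'$ preserving the units, because trivial types have unique maps in $\mathbf C$. By Theorem 2.1 it then extends uniquely to a structure-preserving morphism $[\![-]\!]$ on nets.

It remains to show that $L\asymp M$ implies $[\![L]\!]=[\![M]\!]$. This is clear if $L=M$ or the type is trivial. Otherwise, apply (2) of Section 2.3 to a common covering step, and use Lemma 4.3(2) and induction. ∎

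Together with Theorem 3.2, this proves Theorem 0.1(2).

### 4.3 Full and faithful completeness

Derivations are built from maps of $\mathbf A$, the operations $E\langle-\rangle$, cut, and a constant $!_\alpha$ for each trivial channel $\alpha$ of a type. The constants are the empty tuples and cotuples.

Conversion $\sim$ [Pas04, §§3.3.2, 3.4] is the congruence generated by evaluation of cuts in $\mathbf A$, the identity laws, (C1)–(C3), and the nullary cases

$$E\langle!_\alpha\rangle\sim{!_\alpha},\qquad!_\beta\sim{!_\alpha},\qquad!_\alpha;_\gamma t\sim{!_\alpha},\qquad t;_\gamma{!_\alpha}\sim{!_\alpha}\quad(\alpha\ne\gamma).\tag{3}$$

**Corollary 4.5.** *Denotation is a bijection from derivations modulo $\sim$ to nets modulo $\approx$. Every net is, up to rewiring, the denotation of a cut-free derivation.*

*Proof.* A derivation $t$ has a denotation $|t|$ in $\mathrm{Net}(\mathbf A')/{\approx}$. Denotation respects (C1)–(C3) by Lemma 1.1, and respects (3) because those equations have trivial type. It plainly respects the remaining conversions.

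For the inverse, note that every cut-free derivation with a trivial channel $\alpha$ converts to $!_\alpha$. This follows by induction from the first two equations of (3). Send each $\star$ to the class of such a constant, and each map of $\mathbf A$ to its own class. This assignment preserves the cuts of $\mathbf A'$, by (†) and the last two equations of (3).

Now repeat the construction of $[\![-]\!]$ in Section 2.3, with values in conversion classes. Its definition and the proof that it preserves cuts use only (C1)–(C3) and the preservation of atomic cuts. We therefore need not know that derivations form a polycategory.

Each $[\![L]\!]$ has a cut-free representative, so all values at a trivial type coincide. Invariance under rewiring follows as in Theorem 4.2.

Induction on $L$ shows that $[\![L]\!]$ denotes the class of $L$. Induction on $t$ shows that $[\![\,|t|\,]\!]$ is the class of $t$. ∎

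This completes the proof of Theorem 0.1.

### 4.4 Closure conditions cannot replace rewiring

One might hope to keep the plan of the thesis and change only the seven rules, so that a derivation $t$ denotes the least process containing $P(t)$. Heijltjes's saturation [Hei11] succeeds with a closure operation of this kind for two channels. With three channels the plan fails.

Put $2=1+1$ and consider the type

$$S=(\alpha:0\times2,\ \beta:0\times2\to\gamma:2).$$

For a $2\times2$ matrix $m$ with entries in $\{1,2\}$, let $t_m$ be the following derivation. It projects to $2$ on $\alpha$ and on $\beta$, receives $i$ on $\alpha$ and $j$ on $\beta$, sends $m_{ij}$ on $\gamma$, and ends with $!_\gamma$.

**Proposition 4.6.** *Let $\mathcal K$ be any family of sets of entailments such that each $P(t_m)$ is contained in a least member $K_m$ of $\mathcal K$. Then $t_m\mapsto K_m$ either separates two convertible derivations or identifies two inconvertible ones.*

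*Proof.* A constant row of $m$ can be replaced by the other constant row without changing the class of $t_m$. To see this, pass to the branch after $i$ has been received on $\alpha$. The output on $\gamma$ covers this branch, so a rewiring lets the branch project $\beta$ to $0$. A second rewiring then changes the output on $\gamma$, and a third restores the projection to $2$. The same argument applies to columns.

By Corollary 4.5, we obtain two chains of convertible derivations:

$$\begin{pmatrix}1&1\\1&1\end{pmatrix}\sim\begin{pmatrix}2&2\\2&2\end{pmatrix},\qquad\begin{pmatrix}1&1\\1&2\end{pmatrix}\sim\begin{pmatrix}2&2\\1&2\end{pmatrix}\sim\begin{pmatrix}2&1\\1&1\end{pmatrix}\sim\begin{pmatrix}2&1\\2&2\end{pmatrix}.$$

The set $P(t_m)$ consists of a part independent of $m$ and one entailment for each triple $(i,j,m_{ij})$. Along either chain, every entry takes both values. So the union of the sets $P(t_m)$ is the same for the two chains.

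Suppose convertible derivations are not separated. Then $K_m$ is constant along each chain, and both constant values contain this union. By leastness, the two values are equal.

It remains to show that the chains lie in different conversion classes. Call a member of a net of type $S$ *marked* if it contains an input on $\alpha$, an input on $\beta$, and the output $2$ on $\gamma$. We claim that rewiring preserves the parity of the number of marked members.

A complete witness permits no change. So it suffices to show that an even number of marked members of a net $L$ contain any incomplete reachable $p$ with trivial frontier.

If $p$ contains a projection to $0$, or the output $1$ on $\gamma$, there are none. Otherwise $p$ contains the output $2$ on $\gamma$. Fix a construction of $L/p$. The last step leading to a marked member is an input step on $\alpha$ or $\beta$, and both its events lead to marked members. This pairs the marked members and proves the claim.

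The net of $t_m$ has one marked member for each entry $2$ of $m$. Their number is even along the first chain and odd along the second. By Corollary 4.5, the two chains are not convertible. ∎

## 5 Conclusion and Further Directions

An extensional process is a net together with the outputs that the net forces at reachable behaviours. Freeness then reduces to the commutation of two covering steps. Since Lemma 3.3 uses neither EP-4 nor EP-5, the proof also shows that these two rules follow from the other five in Definition 3.1.

With units, the same construction gives the free polycategory after rewiring. It does not give the canonical sets of entailments claimed in the thesis, and by Proposition 4.6 no closure of proto-processes does. For two channels, equality of derivations is tractable [CS09, Hei11]. We leave open the complexity of rewiring for a fixed number of channels greater than two.
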